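\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\as}{\alpha_s}
\newcommand{\xib}{\bar\xi}
\newcommand{\alb}{\bar\alpha}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\sd}[1]{(\vv{\sigma}\!\cdot\!\vv{#1})}

\begin{document}

\begin{frontmatter}

\title{Azimuthal asymmetry of the energy flow:\\ resummation beyond leading power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We resum the large logarithms in the $\cos\varphi$ asymmetry of the
transverse energy flow, and of hadron production, in deep-inelastic
scattering at small $q_T$. Starting from factorization at
next-to-leading power, we express the asymmetry through ordinary parton
distributions at next-to-leading logarithmic accuracy, with the
quark--gluon correlations included. The result has a closed form at
leading color, and the color corrections follow from an explicit
recursion. The three highest logarithms at every order in $\as$ are
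obtained for any number of colors. The asymmetry vanishes linearly as
$q_T\to0$, with a slope that is calculable at large $Q$.
\end{abstract}

\begin{keyword}
Deep inelastic scattering; energy flow; resummation; power corrections
\PACS 12.38.Bx \sep 12.38.Cy \sep 13.60.Hb
\end{keyword}
\end{frontmatter}

In Ref.~\cite{NSY}, Nadolsky, Stump and Yuan proposed to test QCD with
the azimuthal dependence of the transverse energy flow in deep-inelastic
scattering. Let $x$, $y$ and $Q^2$ be the usual variables, and let
$\eta$ and $\varphi$ be the pseudorapidity and azimuth of an energy
deposit in the photon--proton center-of-mass frame. We measure $\eta$
along the photon and $\varphi$ from the lepton plane. At fixed
$q_T=Q\sqrt{1/x-1}\,e^{-\eta}$ the energy flow is proportional to
\[
(1+\cosh^2\psi)\,V_1-2V_2-\sinh2\psi\,\cos\varphi\;V_3
+\sinh^2\psi\,\cos2\varphi\;V_4 ,
\]
where $\cosh\psi=2/y-1$. The cross section for a hadron with momentum
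fraction $z$ and transverse momentum $zq_T$ has the same form. For
$q_T\ll Q$ the term $V_2$ can be neglected, and the first asymmetry is
\begin{equation}
\langle E_T\cos\varphi\rangle=-\kappa(y)\,\frac{V_3}{V_1},
\qquad
\kappa(y)=\frac{(2-y)\sqrt{1-y}}{1+(1-y)^2}.
\label{asym}
\end{equation}
In Ref.~\cite{NSY} the denominator was resummed, while the numerator was
kept at ${\cal O}(\as)$. The resulting ratio grows as $1/q_T$, and the
authors observed that it cannot be trusted at small $q_T$.

The asymmetry has been studied since 1978 \cite{GP,Cahn,Mendez}. Its
resummation is difficult because $V_3$ is suppressed by a power of
$q_T/Q$, so that the standard formalism \cite{CSS,MOS} does not apply.
The leading logarithm at ${\cal O}(\as)$ can be traced to a rotation of
the reference frame \cite{BV,BQR}, but the remaining terms cannot.
Bacchetta \textit{et al.}\ \cite{BBDM,B19} compared these terms with the
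tails of transverse-momentum-dependent (TMD) distributions, and
Ref.~\cite{B19} conjectured a formula that reproduces them. Factorization
at next-to-leading power has since been derived
\cite{VMS,EGS,RV23,jets}. It involves new quark--gluon correlators,
whose one-loop evolution is known and closes at large $N_c$ \cite{RV22};
see also \cite{Gamberg,GMS}. Their perturbative tails have been computed
at ${\cal O}(\as)$ \cite{CM,RV22} and very recently, for a quark target,
at ${\cal O}(\as^2)$ \cite{XC,CC}. To our knowledge, no resummed formula
has been given that includes the evolution of these correlators and
expresses $V_3$ through collinear distributions.

We derive such a formula here. First we separate the part of $V_3$ that
is proportional to $V_1$. We then find the small-distance limit of the
quark--gluon correlators in all partonic channels, and evolve the hard
quark--gluon vertex to the values of the gluon momentum that these
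channels select. The main results are Eqs.~(\ref{main}) and (\ref{RE}),
which replace the fixed-order numerator of Ref.~\cite{NSY}, and their
expansion (\ref{towers}) to all orders in $\as$.

\section{Large logarithms in the $\cos\varphi$ structure function}

We work in the Breit frame and in the light-cone gauge for each
collinear direction. Let $\chi$ be the two-component ``good'' quark
field, $\vv\sigma=(\sigma^1,\sigma^2)$, and $\Pi=p+gA$ the covariant
momentum. At lowest order the currents for transverse and longitudinal
photons are
\[
\chi_{\rm out}^\dagger\,\sigma^i\,\chi_{\rm in},
\qquad
\frac2Q\,\chi_{\rm out}^\dagger\,
\vv\sigma\!\cdot\!(\vv p+g\vv A_{\rm in}+g\vv A_{\rm out})\,\chi_{\rm in},
\]
and $V_3$ is their interference.

Let $F(x,b)$ and $D(z,b)$ be the usual TMD distribution and
fragmentation function of a quark, Fourier transformed with
$e^{-i\vv b\cdot\vv q}$. Here $\vv q$ is the contribution of either side
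to the transverse momentum of the hadron divided by $z$. The term with
$\vv p$ gives $\partial_bF$. The gluon terms give correlators in which
$\chi^\dagger\chi$ is replaced by
$\chi^\dagger\sigma^i\,g\sd{A}\chi$. We write their Fourier transforms
as $i\hat b^iF_3(\xi)$ and $i\hat b^iD_3(\xi)$, where $\xi$ is the
fraction of the longitudinal momentum of $A\chi$ carried by the gluon
field. Throughout, $\xib=1-\xi$.

In this notation, and up to a common normalization, the factorization
formulas of Refs.~\cite{VMS,EGS,RV23} read
\begin{align}
V_1&=\sum_qe_q^2\int_0^\infty\frac{b\,db}{2\pi}\,J_0(bq_T)\,HFD,
\label{V1}\\
V_3&=-\frac2Q\sum_qe_q^2\int_0^\infty\frac{b\,db}{2\pi}\,J_1(bq_T)
\Big\{HD\,\partial_bF\nonumber\\
&\hspace{3.2cm}
+{\rm Re}\!\int\! d\xi\,H_3(\xi)\big[F_3(\xi)D+FD_3(\xi)\big]\Big\}.
\label{V3}
\end{align}
The sums run over quarks and antiquarks. The hard factors $H$ and $H_3$
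equal 1 at lowest order, and both rapidity scales are set to
$\zeta=Q^2$. We omit chiral-odd terms, which are suppressed by
$\Lambda^2b^2$ at small $b$. We also take three properties from the
literature:
\begin{enumerate}
\item[(a)] $F$, $D$, $F_3$ and $D_3$ obey the same Collins--Soper
equation in $\zeta$ \cite{RV22,RV23}.
\item[(b)] The two gluon terms in (\ref{V3}) are singular at $\xi=0$, but
their sum is finite and independent of the renormalization scale $\mu$.
The subtractions that make them separately finite cancel in the sum
\cite{RV22,RV23,jets}. We may therefore use a common cutoff
$|\xi|>\delta$ and let $\delta\to0$.
\item[(c)] $H_3$ has the same cusp anomalous dimension as $H$. The
remaining difference at one loop is the kernel quoted in Section~3
\cite{VMS,RV22}.
\end{enumerate}
Eq.~(\ref{V3}) has been derived at the operator level and checked at one
loop, with the cancellation of Glauber exchanges assumed. We do not prove
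it here, and our results rest on it and on (a)--(c).

Define $\mu_b=2e^{-\gamma_E}/b$ and $a=\as/4\pi$. Since the two rapidity
scales are equal, $F=U\tilde f$ and $D=U\tilde d$ with one and the same
evolution factor $U(b)$. Up to corrections of order $\as(\mu_b)$,
$\tilde f$ and $\tilde d$ are the collinear functions $f_q(x,\mu_b)$ and
$d_q(z,\mu_b)$. To the same accuracy $HU^2=e^{-S}$, where \cite{CSS}
\begin{equation}
S(b)=\int_{\mu_b^2}^{Q^2}\frac{d\mu^2}{\mu^2}
\Big[4C_Fa\,(1+2K_ga)\ln\frac{Q^2}{\mu^2}-6C_Fa\Big].
\label{S}
\end{equation}
Here $K_g=N_c(67/18-\pi^2/6)-5n_f/9$, and $a=a(\mu)$ runs at two loops.

We split the first term of (\ref{V3}) as
\[
HD\,\partial_bF=\tfrac12\,\partial_b(HFD)
+\tfrac12HU^2\big(\tilde d\,\partial_b\tilde f-\tilde f\,\partial_b\tilde d\big).
\]
The derivative of $U$, which contains a large logarithm, has canceled in
the second term. The first term can be integrated by parts with
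$\partial_b[bJ_1(bq_T)]=q_TbJ_0(bq_T)$, and it contributes exactly
$(q_T/Q)V_1$ to $V_3$. This is the frame rotation of
Refs.~\cite{BV,BQR,B19}. In the second term the DGLAP equation gives
\begin{equation}
\partial_b\tilde f=-\frac{\as(\mu_b)}{\pi b}\,(P\otimes f)_q,
\qquad
\partial_b\tilde d=-\frac{\as(\mu_b)}{\pi b}\,(P\otimes d)_q,
\label{kin}
\end{equation}
up to ${\cal O}(\as^2)$, where $P$ denotes the one-loop splitting
functions in units of $\as/2\pi$. The quark--gluon terms are of the same
size as (\ref{kin}), as we now show.

\section{Quark--gluon correlations at small impact parameter}

For unpolarized hadrons $F_3$ and $D_3$ vanish at ${\cal O}(\as^0)$, up
to power corrections, because no transverse vector is available. Virtual
graphs vanish at ${\cal O}(\as)$ for the same reason. Only the emission
of one real parton remains, and all channels follow from one amplitude.

Let the field $\chi$ absorb a quark with momentum fraction $\xib$,
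transverse momentum $\vv k_q$ and spinor $w$, together with a gluon with
fraction $\xi$, transverse momentum $\vv k_g$ and polarization $\vv e$. A
negative fraction describes an emitted parton. We set $p^+=1$,
$\vv p=\vv k_q+\vv k_g$ and $\vv k=\xi\vv k_q-\xib\vv k_g$. The equation
of motion is $2\Pi^-\chi=\sd{\Pi}(\Pi^+)^{-1}\sd{\Pi}\chi$. With
$A^-=\vv k_g\!\cdot\!\vv e/\xi$, its first order in $g$ is
\[
(2p^--\vv p^2)\,\chi=g\Big[\sd{p}\sd{e}
+\frac{\sd{e}(\vv\sigma\!\cdot\!\vv k_q)}{\xib}
-\frac{2\,\vv k_g\!\cdot\!\vv e}{\xi}\Big]w .
\]
Substitute $\vv k_q=\xib\vv p+\vv k$ and $\vv k_g=\xi\vv p-\vv k$. The
terms with $\vv p$ cancel on the right, and
$2p^--\vv p^2=\vv k^2/(\xi\xib)$ on the left. Hence the matrix elements
of the two operators are
\begin{equation}
\chi\to\frac g{\vv k^2}\big[\sd{e}\sd{k}+\xib\,\sd{k}\sd{e}\big]w,
\qquad
g\sd{A}\chi\to g\sd{e}\,w ,
\label{amp}
\end{equation}
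with the same color factor. We sum over spins and polarizations, using
$\sum_e\sd{e}\sigma^i\sd{e}=0$. The square of the first amplitude is
$4g^2(1+\xib^2)/\vv k^2$. The interference with $\sigma^i$ inserted is
$4g^2\xib k^i/\vv k^2$. Therefore
\begin{equation}
\frac{\sum\chi^\dagger\sigma^i\,g\sd{A}\chi}{\sum\chi^\dagger\chi}
=\frac{\xib\,k^i}{1+\xib^2}.
\label{ratio}
\end{equation}
The same formula holds on the outgoing side, with outgoing momenta.

The denominator of (\ref{ratio}) produces the familiar tail
$\as P(u)/(2\pi^2\vv q^2)$, where $u<1$ is the momentum fraction in the
splitting. On the incoming side $\vv q=\vv p$, and the parton from the
proton has fraction $1/u$ and no transverse momentum. On the outgoing
side $\vv p=0$, and the fragmenting parton has fraction $u$ and
transverse momentum $u\vv q$. These conditions fix $\xi$ and $\vv k$ in
each channel. The numerator of (\ref{ratio}) then produces the tail
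$\as G(u)\,q^i/(4\pi^2\vv q^2)$, with the functions $G$ listed in
Table~\ref{tab}.

\begin{table}[t]
\caption{\label{tab}The four channels. The last column is
$G=2P\,\xib\,(k/q)/(1+\xib^2)$, where $\vv k=(k/q)\,\vv q$.}
\begin{center}
\begin{tabular}{lcccc}
\hline
Parton & $\xi(u)$ & $k/q$ & $P(u)$ & $G(u)$\\
\hline
incoming quark & $1-1/u$ & $-1/u$ & $C_F(1+u^2)/(1-u)$ & $-2C_F/(1-u)$\\
incoming gluon & $1/u$ & $1/u$ & $T_R[u^2+(1-u)^2]$ & $-2T_R(1-u)$\\
outgoing quark & $1-u$ & $u$ & $C_F(1+u^2)/(1-u)$ & $2C_Fu^2/(1-u)$\\
outgoing gluon & $u$ & $-u$ & $C_F[1+(1-u)^2]/u$ & $-2C_F(1-u)$\\
\hline
\end{tabular}
\end{center}
\end{table}

The Fourier transform of $q^i/\vv q^2$ is $-2\pi i\hat b^i/b$, with no
infrared divergence. At $\mu=\mu_b$ and $\zeta=\mu_b^2$ we obtain
\begin{equation}
F_3(\xi)=-\frac{\as(\mu_b)}{2\pi b}\sum_{j=q,g}\int_x^1\frac{du}u\,
G_j^{\rm in}(u)\,\delta\big(\xi-\xi_j(u)\big)\,f_j(x/u,\mu_b).
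\label{match}
\end{equation}
The formula for $D_3$ follows by replacing $G^{\rm in}$, $f$ and $x$ with
$G^{\rm out}$, $d$ and $z$. Both functions are real at this order. The
distribution side of this result is contained in earlier work
\cite{BBDM,CM,RV22}. What matters for resummation is that each channel
selects its own $\xi$, and that the incoming channels lie at $\xi<0$ and
$\xi>1$.

A soft gluon has $\vv k=-\vv q$ on the incoming side and $\vv k=+\vv q$
on the outgoing side. This is why the two singularities at $u=1$ have
opposite signs. With the cutoff $|\xi|>\delta$, each factor $1/(1-u)$
becomes $1/(1-u)_++\delta(1-u)\ln(1/\delta)$. The terms with $\ln\delta$
cancel in (\ref{V3}) whenever $H_3$ is continuous at $\xi=0$.

The same change of sign removes a complication at the next order. The
${\cal O}(\as^2)$ calculation of $F_3$ in Ref.~\cite{CC} agrees with
property (a), but it leaves an uncanceled $1/\epsilon$ pole proportional
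to $\delta(1-u)$ for $0<\xi<1$. This pole comes from one-loop graphs with
a soft real gluon, whose fraction we call $\xi_0$. The one-loop matrix
element is the same function of $\xi$, $\xi_0$ and $\vv k$ on both sides,
and it contains the virtuality $\vv k^2/(\xi_0\xib_0)$ to the power
$-\epsilon$. Its interference with (\ref{amp}) is proportional to $k^i$,
and the pole arises from $\int d|\xi_0|\,|\xi_0|^{-1+\epsilon}$. The
residue is the limit $\xi_0\to0$ at fixed $0<\xi<1$. The
Feynman-parameter integrands are regular there, so the limit is the same
for either sign of $\xi_0$. Thus the poles in $F_3D$ and $FD_3$ are equal
and opposite, as are the logarithms of $\mu b$ that accompany them. This
agrees with property (b). We shall not need to evolve $F_3$ or $D_3$
separately in $\mu$.

\section{Evolution of the quark--gluon vertex}

We evaluate (\ref{V3}) at $\mu=\mu_b$. By property (a), the evolution of
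$F_3$ and $D_3$ from $\zeta=\mu_b^2$ to $Q^2$ gives the same factor as for
$F$ and $D$. All other large logarithms are in $H_3$. By property (c),
\begin{equation}
H_3(\xi)=H\,c(\xi,t)\,[1+{\cal O}(\as)],
\qquad
t=\int_{\mu_b^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,a
\simeq\frac1{\beta_0}\ln\frac{\as(\mu_b)}{\as(Q)},
\label{H3}
\end{equation}
where $\beta_0=11N_c/3-2n_f/3$ and $c(\xi,0)=1$.

The anomalous dimension is given in Eqs.~(2.15), (2.16) and (2.19) of
Ref.~\cite{RV22}. It refers to the field strength rather than to $\vv A$,
so the corresponding coefficient is $C=c/\xi$. For our spin structure the
Dirac matrices reduce by $\gamma_\perp^\mu\gamma_{\perp\mu}=2$ and
$\gamma_\perp^\mu\gamma_\perp^\nu\gamma_{\perp\mu}=0$. Acting on a plane
wave, the kernel displaces $\xi$ to $\alb\xi+\beta\xib$, where
$\alb=1-\alpha$. After subtracting the leading-power anomalous dimension
we have $\partial_tC=KC$, with
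\begin{align}
KC(\xi)={}&N_c\int_0^1\frac{d\alpha}\alpha
\big[\alb^2C(\alb\xi)+\alb\,C(\xi+\alpha\xib)-2C(\xi)\big]\nonumber\\
&+2\int_0^1\!d\alpha\int_0^1\!d\beta\;\alb
\Big[N_c\,\theta(\alb-\beta)+\frac{\theta(\beta-\alb)}{N_c}\Big]
C(\alb\xi+\beta\xib)\nonumber\\
&-\Big(N_c\ln\xi-\frac{\ln\xib}{N_c}\Big)C(\xi).
\label{K}
\end{align}
The quark and gluon momenta carry the same $i0$, fixed by the direction
of the Wilson line. Consequently $C$ is analytic in the $\xi$ plane cut
along $\xi\le0$ and $\xi\ge1$, and the incoming channels involve its
boundary values. The kernel is real, so the values on the two sides of a
cut are complex conjugates. Only their common real part enters, because
(\ref{match}) is real.

We now apply $K$ to the initial condition $C=1/\xi$ and multiply by
$\xi$. The first line of (\ref{K}) gives $N_c(\ln\xi/\xib-1)$. In the
second line we put $\beta=s\alb$ in one region and $\alb=s\beta$ in the
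other, and find
\[
-N_c\,\frac{\xi\ln\xi}{\xib}
+\frac1{N_c}\Big(1+\frac{\xib\ln\xib}{\xi}\Big).
\]
When the third line is added, all terms with $\ln\xi$ cancel:
\begin{equation}
\xi\,K\frac1\xi=-N_c+\frac{\omega(\xi)}{N_c},
\qquad
\omega(\xi)=1+\frac{\ln(1-\xi)}\xi .
\label{eigen}
\end{equation}
Thus the lowest-order vertex is an eigenfunction at large $N_c$. This is
the mechanism behind the closed evolution of Ref.~\cite{RV22}, and it has
counterparts for $g_2$ \cite{ABH} and for the $B$ meson \cite{BMO}.

For arbitrary $N_c$, Eq.~(\ref{eigen}) gives the solution
\begin{gather}
c(\xi,t)=r\Big[1+\xi\sum_{n\ge1}\frac{t^n}{n!}\,g_n(\xi)\Big],
\qquad
r=e^{-N_ct}=\Big[\frac{\as(Q)}{\as(\mu_b)}\Big]^{N_c/\beta_0},
\label{c}\\
g_1=\frac{\omega(\xi)}{N_c\,\xi},
\qquad
g_{n+1}=(K+N_c)\,g_n .\nonumber
\end{gather}
The sum is understood order by order in $t$. Since $g_n$ is of order
$N_c^{n-2}$, the sum is suppressed by $1/N_c^2$ at fixed $N_ct$.

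Every $g_n$ is at most logarithmically singular at $\xi=0$ and $\xi=1$.
This is true of $g_1$, because $\omega=-\xi/2+{\cal O}(\xi^2)$. It is
preserved by $K$, since the first and third lines of (\ref{K}) raise the
power of a logarithm by at most one, and the second line is an average
with a bounded weight. Hence $c$ is continuous at $\xi=0$, and
\begin{equation}
c(0,t)=r\quad\mbox{for every }N_c .
\label{c0}
\end{equation}
The terms with $\ln\delta$ therefore cancel after evolution as well, and
all integrals over $u$ converge with the plus prescription.

There are two checks on (\ref{K}). First, Eq.~(\ref{eigen}) reproduces
the coefficient of $\ln(Q^2/\mu^2)$ in the one-loop ratio $H_3/H$ of
Ref.~\cite{RV23}. Second, the same vertex controls $F_L$ at large Mellin
moment $N$ \cite{ASS}. There it appears squared, with the weight $2\xib$
and with $t\simeq a\ln N$. The integral part of $K$ is conformally
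invariant, so $K$ is symmetric on $(0,1)$ for the weight $\xi^2\xib$.
Using this symmetry and (\ref{eigen}), we find through order $t^2$
\[
\ln\int_0^1\!d\xi\,2\xib\,c^2
=\Big[\frac{4(1-\zeta_2)}{N_c}-4C_F\Big]t
-\frac8{N_c^2}\big(1-3\zeta_2+\zeta_3+\zeta_2^2\big)t^2 .
\]
Apart from the running of the overall coupling, these are the terms by
which the exponent for $F_L$ differs from that for $F_2$. They were
extracted from the two- and three-loop coefficient functions in
Eqs.~(21) and (22) of Ref.~\cite{MV}.

\section{Resummed asymmetries}

Inserting (\ref{kin}), (\ref{match}) and (\ref{H3}) into (\ref{V3}), we
obtain
\begin{equation}
V_3=\frac{q_T}Q\,V_1+\frac1Q\sum_qe_q^2\int_0^\infty\frac{db}{2\pi}\,
J_1(bq_T)\,\frac{\as(\mu_b)}\pi\,e^{-S(b)}R_q(b).
\label{main}
\end{equation}
For an identified hadron,
\begin{equation}
R_q=d_q\,\big[(P+G^{\rm in}c)\otimes f\big]_q
-f_q\,\big[(P-G^{\rm out}c)\otimes d\big]_q .
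\label{Rh}
\end{equation}
Here $c$ stands for ${\rm Re}\,c(\xi(u),t)$, with $\xi(u)$ from
Table~\ref{tab}. The poles in $G$ are plus distributions, and $f$ and $d$
are evaluated at $\mu_b$. The corrections to $R_q$ are of order $\as$ at
fixed $t$, or are powers of $\Lambda b$. They contain no further
logarithms of $Qb$, because $H_3/H$ depends on $Q$ only through the
coupling and the $\xi$ integral converges by property (b). Thus
(\ref{main}) has next-to-leading logarithmic accuracy.

At ${\cal O}(\as)$ we may put $c=1$ and $S=0$ in the integral, and use
$\int_0^\infty db\,J_1(bq_T)=1/q_T$. With $L=\ln(Q^2/q_T^2)$ and the known
limit of $V_1$,
\[
V_3=\frac{\as}{2\pi^2Qq_T}\sum_qe_q^2\Big\{C_F(2L-3)f_qd_q
+d_q\big[(2P+G^{\rm in})\otimes f\big]_q
+f_q\big[G^{\rm out}\otimes d\big]_q\Big\}.
\]
The terms proportional to $\delta(1-u)$ in $2P$ cancel the constant $-3$.
The remaining kernels are $2C_Fu^2/(1-u)_+$ in both quark channels,
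$2T_Ru(2u-1)$ for the incoming gluon, and $-2C_F(1-u)$ for the outgoing
gluon. This is the small-$q_T$ limit of the fixed-order result
\cite{Mendez,BBDM}, as given in Eqs.~(15) and (19) of Ref.~\cite{B19}. We
did not use that result in the derivation, so it checks every entry of
Table~\ref{tab}. At $q_T\sim Q$ one adds to (\ref{main}) the usual
fixed-order remainder.

For the energy flow we multiply by $E_T=zq_T$, integrate over $z$, and
sum over hadrons. The factor $q_T$ cancels in (\ref{asym}). The momentum
sum rule replaces $d_q$ and $d_g$ by 1 and removes $P\otimes d$. In the
two outgoing channels the weights add up to
$\xib^3/\xi-\xi\xib=\xib(1-2\xi)/\xi$. Using (\ref{c0}) for the plus
prescription, we find
\begin{align}
R_q&=\big[(P+G^{\rm in}c)\otimes f\big]_q
+2C_Ff_q\int_0^1\frac{d\xi}\xi\big[\xib(1-2\xi)\,c(\xi,t)-r\big]
\nonumber\\
&=(P\otimes f)_q+\Big[\frac{\as(Q)}{\as(\mu_b)}\Big]^{N_c/\beta_0}
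\Big\{\Gamma_q^{(0)}+\frac t{N_c}\,\Gamma_q^{(1)}+\dots\Big\}.
\label{RE}
\end{align}
The first coefficient is the complete answer at leading color:
\begin{equation}
\Gamma_q^{(0)}=-\frac{2C_F}{(1-u)_+}\otimes f_q
-2T_R(1-u)\otimes f_g-4C_Ff_q .
\label{G0}
\end{equation}
The second follows by inserting ${\rm Re}\,\omega(\xi(u))$. The integrals
of $\omega/\xi$, $\omega$ and $\xi\omega$ over $(0,1)$ are $-1$,
$1-\pi^2/6$ and $-1/2$, so that
\begin{align}
\Gamma_q^{(1)}={}&-\frac{2C_F}{1-u}\Big(1+\frac{u\ln u}{1-u}\Big)\otimes f_q
-2T_R(1-u)\Big(1+u\ln\frac{1-u}u\Big)\otimes f_g\nonumber\\
&+C_F(\pi^2-10)f_q .
\label{G1}
\end{align}
The dots in (\ref{RE}) begin at order $t^2$, are color suppressed, and
are generated by the recursion in (\ref{c}). No fragmentation function or
twist-three distribution remains in the result.

The highest logarithms can be written directly in $q_T$ space. Let
$\ell=\ln(Q^2/\mu_b^2)$. The integral
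\[
q_T\int_0^\infty db\,J_1(bq_T)\,e^{s\ell}
=e^{sL}\,e^{2\gamma_Es}\,\frac{\Gamma(1+s)}{\Gamma(1-s)}
=e^{sL}\,[1+{\cal O}(s^3)]
\]
shows that $\ell^k$ becomes $L^k+{\cal O}(L^{k-3})$. We expand about the
scale $Q$, with $a=a(Q)$:
\begin{gather*}
S=2C_Fa\ell^2-6C_Fa\ell+\tfrac43C_F\beta_0a^2\ell^3+\dots,
\qquad t=a\ell+\dots,\\
\as(\mu_b)=\as\,(1+\beta_0a\ell+\dots),
\qquad
f(\mu_b)=f-2a\ell\,P\otimes f+\dots .
\end{gather*}
Define the linear functional
${\cal R}_q[f]=(P\otimes f)_q+\Gamma_q^{(0)}[f]$. Then, for any $N_c$,
\begin{align}
V_3-\frac{q_T}QV_1={}&\frac{\as\,e^{-2C_FaL^2}}{2\pi^2Qq_T}\sum_qe_q^2
\Big\{{\cal R}_q[f]\nonumber\\
&+aL\Big(\beta_0+6C_F-\tfrac43C_F\beta_0\,aL^2\Big){\cal R}_q[f]
-2aL\,{\cal R}_q[P\otimes f]\nonumber\\
&-aL\Big(N_c\Gamma_q^{(0)}-\frac{\Gamma_q^{(1)}}{N_c}\Big)\Big\},
\label{towers}
\end{align}
up to terms $\as^nL^k$ with $k\le2n-4$. Together with the known expansion
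of $V_1$, this fixes the terms $\as^nL^{2n-1}$, $\as^nL^{2n-2}$ and
$\as^nL^{2n-3}$ of $V_3$ for all $n$. In particular, it predicts every
logarithm of $V_3$ at ${\cal O}(\as^2)$.

The last line of (\ref{towers}) would be missed if the quark--gluon terms
were given the leading-power hard factor and Sudakov factor. That
prescription amounts to $c=1$. It is correct at ${\cal O}(\as)$, but
fails at order $\as^2L$, already at leading color. The difference is most
visible at large $x$. By (\ref{c0}), the kernel $P+G^{\rm in}c$ contains
$2C_F(1-r)/(1-u)_+$. This soft singularity is absent at lowest order and
is created entirely by the evolution.

Finally, consider $q_T\to0$, where $J_1(bq_T)\to bq_T/2$. Provided that
the distributions decay fast enough at large $b$, Eq.~(\ref{V3}) vanishes
linearly, while $V_1$ tends to a constant. Eq.~(\ref{main}) gives the
slope:
\begin{equation}
\langle E_T\cos\varphi\rangle\to-\kappa(y)\,\frac{q_T}Q
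\left[1+\frac{\sum_qe_q^2\int b\,db\;\as(\mu_b)\,e^{-S}R_q}
{2\pi\sum_qe_q^2\int b\,db\;e^{-S}f_q}\right].
\label{slope}
\end{equation}
The $1/q_T$ growth found in Ref.~\cite{NSY} thus disappears once the
numerator is resummed as well.

At large $Q$ the integrals in (\ref{slope}) are dominated by the
Parisi--Petronzio saddle point \cite{PP}, at which $dS/d\ln b^2=1$. In
the leading approximation this condition gives
\[
\frac{\as(Q)}{\as(\mu_b)}=\lambda\equiv\frac{4C_F}{4C_F+\beta_0},
\qquad
\mu_b=\Lambda\,(Q/\Lambda)^\lambda .
\]
The scale $\mu_b$ grows with $Q$, so the slope becomes perturbative. The
correction in the brackets of (\ref{slope}) approaches $\as(Q)/(2\pi\lambda)$
times $\sum_qe_q^2R_q/\sum_qe_q^2f_q$, evaluated at this scale. The
quark--gluon term in $R_q$ is reduced by the constant factor
$r=\lambda^{N_c/\beta_0}$, which is $(16/39)^{9/23}\approx0.71$ for five
flavors. At moderate $Q$ the region $b\gtrsim1\ {\rm GeV}^{-1}$ also
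contributes. There the second term of (\ref{main}) needs a
nonperturbative model, as $V_1$ does.

In summary, the $\cos\varphi$ asymmetry of the energy flow at small $q_T$
can be resummed in terms of the same parton distributions as the energy
flow itself. A numerical ${\cal O}(\as^2)$ calculation at small $q_T$
would test (\ref{towers}), and with it the factorization formula
(\ref{V3}); we have not carried out this comparison. The $\cos2\varphi$
asymmetry is suppressed by a second power of $q_T/Q$ \cite{BP}, and our
derivation does not extend to it.

\begin{thebibliography}{99}

\bibitem{NSY} P.M.~Nadolsky, D.R.~Stump, C.-P.~Yuan,
Phys. Lett. B 515 (2001) 175, hep-ph/0012262.

\bibitem{GP} H.~Georgi, H.D.~Politzer, Phys. Rev. Lett. 40 (1978) 3.

\bibitem{Cahn} R.N.~Cahn, Phys. Lett. B 78 (1978) 269.

\bibitem{Mendez} A.~M\'endez, Nucl. Phys. B 145 (1978) 199.

\bibitem{CSS} J.C.~Collins, D.E.~Soper, G.~Sterman,
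Nucl. Phys. B 250 (1985) 199.

\bibitem{MOS} R.~Meng, F.I.~Olness, D.E.~Soper,
Phys. Rev. D 54 (1996) 1919;
P.M.~Nadolsky, D.R.~Stump, C.-P.~Yuan, Phys. Rev. D 61 (2000) 014003.

\bibitem{BV} D.~Boer, W.~Vogelsang, Phys. Rev. D 74 (2006) 014004.

\bibitem{BQR} E.L.~Berger, J.-W.~Qiu, R.A.~Rodriguez-Pedraza,
Phys. Rev. D 76 (2007) 074006.

\bibitem{BBDM} A.~Bacchetta, D.~Boer, M.~Diehl, P.J.~Mulders,
JHEP 08 (2008) 023, arXiv:0803.0227.

\bibitem{B19} A.~Bacchetta, G.~Bozzi, M.G.~Echevarria, C.~Pisano,
A.~Prokudin, M.~Radici, Phys. Lett. B 797 (2019) 134850, arXiv:1906.07037.

\bibitem{VMS} A.~Vladimirov, V.~Moos, I.~Scimemi,
JHEP 01 (2022) 110, arXiv:2109.09771.

\bibitem{EGS} M.A.~Ebert, A.~Gao, I.W.~Stewart,
JHEP 06 (2022) 007, arXiv:2112.07680.

\bibitem{RV23} S.~Rodini, A.~Vladimirov, arXiv:2306.09495.

\bibitem{jets} R.F.~del Castillo, M.~Jaarsma, I.~Scimemi, W.~Waalewijn,
arXiv:2307.13025;
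M.~Jaarsma, O.~del Rio, I.~Scimemi, W.~Waalewijn,
JHEP 11 (2025) 014, arXiv:2507.03072.

\bibitem{RV22} S.~Rodini, A.~Vladimirov,
JHEP 08 (2022) 031, arXiv:2204.03856.

\bibitem{Gamberg} L.~Gamberg, Z.-B.~Kang, D.Y.~Shao, J.~Terry, F.~Zhao,
arXiv:2211.13209.

\bibitem{GMS} A.~Gao, J.~Michel, I.W.~Stewart, talk at the workshop
\emph{Resummation, Evolution, Factorization} (2022).

\bibitem{CM} A.P.~Chen, J.P.~Ma, Phys. Lett. B 768 (2017) 380.

\bibitem{XC} Z.~Xu, A.-P.~Chen, arXiv:2612.01598.

\bibitem{CC} S.-Z.~Chen, A.-P.~Chen, arXiv:2612.24675.

\bibitem{ABH} A.~Ali, V.M.~Braun, G.~Hiller,
Phys. Lett. B 266 (1991) 117.

\bibitem{BMO} V.M.~Braun, A.N.~Manashov, N.~Offen, arXiv:1507.03445.

\bibitem{ASS} R.~Akhoury, M.G.~Sotiropoulos, G.~Sterman,
Phys. Rev. Lett. 81 (1998) 3819.

\bibitem{MV} S.~Moch, A.~Vogt, JHEP 04 (2009) 081, arXiv:0902.2342.

\bibitem{PP} G.~Parisi, R.~Petronzio, Nucl. Phys. B 154 (1979) 427.

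\bibitem{BP} I.~Balitsky, A.~Prokudin, arXiv:2601.18882.

\end{thebibliography}

\end{document}
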